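\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\logic}[1]{\mathsf{#1}}
\newcommand{\IK}{\logic{IK}}
\newcommand{\JIK}{\logic{JIK}}
\newcommand{\iK}{\logic{iK}}
\newcommand{\iJ}{\logic{iJ}}
\newcommand{\IPL}{\logic{IPL}}
\newcommand{\J}{\logic{J}}
\newcommand{\Log}{\logic{L}}
\newcommand{\Ax}{\logic{Ax}}
\newcommand{\kax}[1]{\mathsf{k}_{#1}}
\newcommand{\jkax}[1]{\mathsf{jk}_{#1}}
\newcommand{\fourb}{\mathsf{4}_{\Box}}
\newcommand{\jfourb}{\mathsf{j4}_{\Box}}
\newcommand{\Dia}{\Diamond}
\newcommand{\just}[2]{#1{:}#2}

\begin{document}
\title{Realisation for Axiomatic Extensions of Intuitionistic Modal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Realisation for Extensions of Intuitionistic Modal Logic}
\institute{}
\maketitle

\begin{abstract}
A realisation theorem replaces the modalities in the theorems of a modal logic by explicit terms.
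Marin and Padhiar proved one for the intuitionistic modal logic $\IK$ and its three extensions by the $\mathsf t$ and $\mathsf 4$ axioms.
We prove one for every extension of $\IK$ by inductive axioms.
These include the Sahlqvist axioms, hence all Scott--Lemmon axioms and the whole intuitionistic modal cube.
Each modal axiom contributes one justification axiom, whose terms can be chosen freely up to a restriction that is vacuous on the cube.
Two counterexamples show that neither the condition on the axioms nor the restriction on the terms can be dropped.
Both are unnecessary in the presence of the $\mathsf b$ axioms.
Without diamonds, every set of axioms has suitable explicit forms; this covers all classical normal modal logics and all intermediate bases.
\end{abstract}

\section{Introduction}\label{sec:intro}

In justification logic the formula $\Box A$ gives way to formulas $\just tA$, where the term $t$ names the evidence for $A$.
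The two languages are linked by \emph{realisation theorems}, the first of which is Artemov's theorem relating $\logic{S4}$ to the Logic of Proofs~\cite{Art01}.
His proof works on cut-free derivations, and Goetschi and Kuznets carried the method to the classical modal cube using nested sequents~\cite{GK12}.
Fitting found a semantic proof~\cite{Fit05} and extended it to the classical Geach logics~\cite{Fit16}, which raised the question of a similar theorem for Sahlqvist logics.
Pischke adapted the semantic method to a class of diamond-free logics over intermediate bases~\cite{Pis20}.

Intuitionistically the diamond is an independent connective and needs terms of its own.
Kuznets, Marin and Stra{\ss}burger introduced these \emph{satisfiers} for constructive modal logic~\cite{KMS21}.
Marin and Padhiar~\cite{MP25} then defined a justification logic $\JIK$ for Fischer Servi's logic $\IK$~\cite{FS84,PS86}, and used nested sequents to realise $\IK$, $\logic{IKt}$, $\logic{IK4}$ and $\logic{IS4}$.
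With Shillito they have since given a semantic proof for $\IK$~\cite{MPS26}.

In these results the justification logic is built \emph{axiom by axiom}: each modal axiom is replaced by an explicit form of itself.
The ideal statement would be that this always works, for all axioms and all explicit forms.
We show that it is false in general and prove it in the following cases.
\begin{itemize}
\item Over $\IK$ it holds for all \emph{inductive} axioms, provided that certain deeply nested terms do not depend on the input variables (Theorem~\ref{thm:main}).
The axioms of the modal cube have no such terms, so any explicit forms will do for them.
The four logics of~\cite{MP25} are special cases.
\item It holds with no restriction when the axioms include the two $\mathsf b$ axioms or excluded middle (Theorem~\ref{thm:sym}).
\item Without diamonds it holds for classical Sahlqvist axioms under a similar proviso (Theorem~\ref{thm:classical}).
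It holds for \emph{arbitrary} diamond-free axioms under a stronger one (Theorem~\ref{thm:boxonly}).
\end{itemize}
In the other direction, there is an axiom over $\IK$ for which even all its explicit forms together are insufficient (Theorem~\ref{thm:noform}).
There is also a logic with one inductive axiom for which the weakest explicit forms fail, whichever finite axiomatisation is used (Theorem~\ref{thm:nobasis}).

Our proof of Theorem~\ref{thm:main} is semantic and, like those of~\cite{Fit16,Pis20}, non-constructive.
It uses a canonical model of prime theories, as in~\cite{MPS26}, and the minimal valuation argument of Sahlqvist theory~\cite{SV89,GV06}.
The difficulty is that $\Box A$ and $\Dia A$ correspond to infinite disjunctions of justification formulas; a related situation is studied algebraically in~\cite{DRP20}.
We handle it with a truth lemma that treats terms and atoms alike.
This also removes the need to merge realisations.

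\section{Modal and Justification Logics}\label{sec:logics}

\subsection{Intuitionistic Modal Logic}

Modal formulas $A,B,\dots$ are built from atoms $p,q,\dots$ and $\bot$ with $\wedge,\vee,\to,\Box,\Dia$.
We put $\neg A:=A\to\bot$ and $\top:=\neg\bot$.
The logic $\IK$ has the axioms of intuitionistic propositional logic $\IPL$, the schemes $\kax1$--$\kax5$ of Fig.~\ref{fig:ax}, modus ponens and necessitation.
For a set $\Ax$ of formulas, $\IK+\Ax$ has all substitution instances of members of $\Ax$ as further axioms.

An occurrence of a subformula is \emph{positive} if it lies in the antecedents of an even number of implications, and \emph{negative} otherwise.
A connective has the polarity of the subformula which it heads.

\begin{figure}[t]
\fbox{\begin{minipage}{.96\textwidth}
\centering\small
$\begin{array}{r@{\ :\ }l@{\qquad}r@{\ :\ }l}
\kax1&\Box(A\to B)\to(\Box A\to\Box B)&\jkax1&\just s{(a\to b)}\to(\just ta\to\just{(s\cdot t)}b)\\
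\kax2&\Box(A\to B)\to(\Dia A\to\Dia B)&\jkax2&\just s{(a\to b)}\to(\just\mu a\to\just{(s\star\mu)}b)\\
\kax3&\Dia(A\vee B)\to(\Dia A\vee\Dia B)&\jkax3&\just\mu{(a\vee b)}\to(\just\mu a\vee\just\mu b)\\
\kax4&(\Dia A\to\Box B)\to\Box(A\to B)&\jkax4&(\just\mu a\to\just tb)\to\just{(\mu\triangleright t)}{(a\to b)}\\
\kax5&\Dia\bot\to\bot&\jkax5&\just\mu\bot\to\bot
\end{array}$

\medskip
$\begin{array}{r@{\ :\ }l@{\qquad}l}
\mathsf j{+}&\just sa\to\just{(s+t)}a&\just ta\to\just{(s+t)}a\\
\mathsf j{\sqcup}&\just\mu a\to\just{(\mu\sqcup\nu)}a&\just\nu a\to\just{(\mu\sqcup\nu)}a
\end{array}$
\end{minipage}}
\caption{Axiom schemes of $\IK$ and $\JIK$}\label{fig:ax}
\end{figure}

\subsection{Justification Logic}

Following~\cite{MP25}, there are \emph{proof terms} $s,t$ and \emph{satisfiers} $\mu,\nu$:
\[
t::=x\mid c\mid t+t\mid t\cdot t\mid\mu\triangleright t\mid{!t}
\qquad\qquad
\mu::=\alpha\mid\mu\sqcup\mu\mid t\star\mu
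\]
Here $x$ and $\alpha$ are variables and $c$ is a proof constant.
We allow further operation symbols of either sort and of any arity, including zero.
A term without variables is \emph{ground}.
Justification formulas $a,b,\dots$ are built like modal formulas, with $\just ta$ and $\just\mu a$ in place of boxes and diamonds.
An \emph{instance} of a formula is obtained by substituting terms for variables and formulas for atoms.

Let $X$ be a set of justification formulas.
The axioms of $\JIK+X$ are those of $\IPL$, the justification schemes of Fig.~\ref{fig:ax}, and all instances of members of $X$.
Its rules are modus ponens and the rule $\mathsf{can}$, which derives $c_n{:}\cdots{:}c_1{:}a$ for any proof constants $c_i$ and any axiom $a$, propositional ones included.

Two standard facts follow by induction on derivations, as in~\cite{AF19,MP25}.
Theorems are closed under taking instances (\emph{substitution}).
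If $a$ is a theorem, then so is $\just ga$ for some ground proof term $g$ (\emph{internalisation}).

\subsection{From Modal Axioms to Explicit Forms}

\begin{definition}[Realisation]
A \emph{realisation} $A^r$ of $A$ replaces each occurrence of $\Box$ by a proof term and each occurrence of $\Dia$ by a satisfier.
It is \emph{normal} if the negative modalities receive pairwise distinct variables, its \emph{input variables}.
A justification logic $\J$ is a \emph{counterpart} of a modal logic $\Log$ if
\begin{enumerate}
\item every theorem of $\J$ is a realisation of a theorem of $\Log$, and
\item every theorem of $\Log$ has a normal realisation provable in $\J$.
\end{enumerate}
\end{definition}

An \emph{explicit form} of an axiom is a normal realisation of it.
The \emph{generic} form puts $f(\vec x)$ at each positive modality, where $\vec x$ lists all input variables and $f$ is a fresh symbol for each occurrence.
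It is the weakest form, since every other one arises by interpreting these symbols as terms.

If $X$ consists of realisations of members of $\Ax$, then forgetting the terms turns theorems of $\JIK+X$ into theorems of $\IK+\Ax$, by induction on derivations.
So only the second condition on counterparts will need a proof.

\begin{definition}[Blocks and tame forms]\label{def:block}
An occurrence of a subformula in $A$ is \emph{universal} if it is a positive $\Dia B$, a negative $\Box B$ or a negative $B\to C$.
A \emph{block} is an occurrence which is universal, an atom or $\bot$, and which is not a proper part of a universal occurrence.
The connectives outside the blocks form the \emph{trunk}.

A positive modality is \emph{deep} if it lies in a block and is not the main connective of that block.
An explicit form is \emph{tame} if the terms at deep modalities contain no input variable.
\end{definition}

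Every formula has a tame form: modify the generic form by using fresh nullary symbols at the deep modalities.
The next definition is a version of the inductive formulas of Goranko and Vakarelov~\cite{GV06}; see also~\cite{CP12}.

\begin{definition}[Inductive formula]\label{def:ind}
Given a linear order $<$ on atoms, the \emph{box-formulas with head $p$} are generated by
\[
H::=p\mid\Box H\mid P\to H,
\]
where the atoms of $P$ are all $<p$ and occur only positively in $P$.
A formula $A$ is \emph{inductive} if, for some such order, every block that contains a negative atom of $A$ is a negative occurrence of a box-formula.
We call these the \emph{defining blocks} and all others the \emph{side blocks}.
\end{definition}

\begin{theorem}[Realisation Theorem]\label{thm:main}
Let $\Ax$ be a set of inductive formulas and let $X$ consist of one tame explicit form of each member of $\Ax$.
Then $\JIK+X$ is a counterpart of $\IK+\Ax$.
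\end{theorem}

\begin{example}
A Sahlqvist implication is a formula $S\to P$ in which all atoms of $P$ are positive, and $S$ is built with $\wedge,\vee,\Dia$ from formulas $\Box^lp$ and formulas whose atoms are all negative.
Its defining blocks have the shape $\Box^lp$, so it is inductive.
In particular the theorem covers every set of Scott--Lemmon axioms
\[
\Dia^k\Box^lp\to\Box^m\Dia^np .
\]
The deep modalities here are the diamonds of $\Dia^np$ other than the first.
For $n\le1$ \emph{every} explicit form is therefore tame.
This includes all axioms of the modal cube:
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\mathsf d:\ \Box p\to\Dia p&\mathsf t:\ \Box p\to p,\ \ p\to\Dia p&\mathsf b:\ \Dia\Box p\to p,\ \ p\to\Box\Dia p
\end{array}
\]
\[
\mathsf 4:\ \Box p\to\Box\Box p,\ \ \Dia\Dia p\to\Dia p
\qquad
\mathsf 5:\ \Dia\Box p\to\Box p,\ \ \Dia p\to\Box\Dia p
\]
The forms $\just xp\to p$ and $p\to\just\beta p$ of $\mathsf t$, and $\just xp\to\just{!x}{\just xp}$ and $\just\alpha{\just\beta p}\to\just\beta p$ of $\mathsf 4$, give the logics of~\cite{MP25}.
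For $\mathsf 5$ one may take $\just\alpha{\just xp}\to\just xp$ and $\just\alpha p\to\just{f(\alpha)}{\just\alpha p}$.
Other inductive axioms without deep modalities are $\Box(\Box p\to q)\vee\Box(\Box q\to p)$, $(p\to q)\vee(q\to p)$ and $\neg p\vee\neg\neg p$.
\end{example}

\section{Canonical Model}\label{sec:can}

In this section and the next, $\J$ is any logic of the form $\JIK+X$.

\subsection{One Term for All Theorems}

Fix a proof variable $e$.
We write $\vdash a$ if $a$ is derivable in $\J$ extended by the rule
\[
\text{from } a \text{ infer } \just ea .
\]
The variable $e$ plays a role like that of Artemov's provisional variables~\cite{Art01}, and it can be removed at the end.

\begin{lemma}[Elimination]\label{lem:elim}
If $\vdash a$, then $\J\vdash a[g/e]$ for some ground term $g$.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_n$ be a derivation of $a$.
We construct terms $s_0,\dots,s_n$, whose only variable is $e$, such that
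\[
\J\vdash\just ep\to\just{s_i}p
\qquad\text{and}\qquad
\J\vdash a_k[s_i/e]\quad\text{for all }k\le i .
\]
Put $s_0:=e$.
If $a_{i+1}$ is not obtained by the new rule, put $s_{i+1}:=s_i$.

Otherwise $a_{i+1}=\just e{a_j}$ with $j\le i$.
Internalisation gives a ground $t$ such that $\J\vdash\just t{(a_j[s_i/e])}$.
Put $s_{i+1}:=s_i[(t+e)/e]$.
Substituting $t+e$ for $e$ shows that $\J$ proves $a_k[s_{i+1}/e]$ for $k\le i$, as well as
\[
\just t{(a_j[s_{i+1}/e])}
\qquad\text{and}\qquad
\just{(t+e)}p\to\just{s_{i+1}}p .
\]
By $\mathsf j{+}$ and substitution, $\J$ proves $\just ep\to\just{s_{i+1}}p$ and $\just{s_{i+1}}{(a_j[s_{i+1}/e])}$.
The last formula is $a_{i+1}[s_{i+1}/e]$.
Finally take $g:=s_n[c/e]$ for a constant $c$.
\qed
\end{proof}

For terms of the same sort, write $s\prec t$ if $\vdash\just sa\to\just tb$ whenever $\vdash a\to b$.
This relation is transitive.
Every finite set of terms of one sort has an upper bound, because
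\[
s_i\prec e\cdot(s_1+\dots+s_n)
\qquad\text{and}\qquad
\mu_i\prec e\star(\mu_1\sqcup\dots\sqcup\mu_n).
\]

\subsection{Prime Theories}

A \emph{theory} is a set of justification formulas that contains every $a$ with $\vdash a$ and is closed under modus ponens.
It is \emph{prime} if it omits $\bot$ and contains a disjunct of each of its disjunctions.
In this section and the next, $u,v,w$ range over prime theories.
We use the usual \emph{prime extension lemma}: either some prime theory contains $\Phi$ and is disjoint from $\Psi$, or $\vdash\bigwedge\Phi_0\to\bigvee\Psi_0$ for finite sets $\Phi_0\subseteq\Phi$ and $\Psi_0\subseteq\Psi$.
Empty conjunctions and disjunctions are $\top$ and $\bot$.

For a theory $\Phi$ put
\[
\Phi^\sharp:=\{a\mid\just ta\in\Phi\text{ for some }t\},
\qquad
\Phi^\flat:=\{a\mid\just\mu a\in\Phi\text{ for some }\mu\}.
\]
Then $\Phi^\sharp$ is a theory, and $\Phi^\flat$ is closed under provable implication.

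\begin{lemma}[Existence]\label{lem:exist}
\begin{enumerate}
\item If all finite conjunctions of members of a set $\Phi$ lie in $w^\flat$, then $\Phi\subseteq v\subseteq w^\flat$ for some $v$.
\item If $\Phi$ is a theory and $\Phi^\sharp\subseteq v$, then $u^\sharp\subseteq v\subseteq u^\flat$ for some $u\supseteq\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By $\jkax3$ and $\jkax5$, the complement of $w^\flat$ is closed under finite disjunctions.
Apply prime extension to $\Phi$ and this complement.

2. Fix $\alpha$.
It suffices to find $u$ containing $\Phi\cup\{\just{(e\star\alpha)}a\mid a\in v\}$ and disjoint from $\{\just tb\mid b\notin v,\ t\text{ a proof term}\}$.
If there is none, then $\Phi$ contains a formula
\[
\textstyle\bigwedge_i\just{(e\star\alpha)}{a_i}\to\bigvee_j\just{t_j}{b_j}
\]
with $a:=\bigwedge_ia_i\in v$ and $b:=\bigvee_jb_j\notin v$.
Take $t$ with $t_j\prec t$ for all $j$.
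Then $\just\alpha a\to\just tb$ lies in $\Phi$.
By $\jkax4$ we get $a\to b\in\Phi^\sharp\subseteq v$, a contradiction.
\qed
\end{proof}

A \emph{valuation} $V$ assigns to each atom a set of prime theories that is upward closed under inclusion.
Forcing of \emph{modal} formulas is defined by the intuitionistic Kripke clauses together with
\begin{align*}
w\Vdash\Box A&\iff v\Vdash A\text{ for all }v\supseteq w^\sharp,\\
w\Vdash\Dia A&\iff v\Vdash A\text{ for some }v\subseteq w^\flat.
\end{align*}
Forcing is preserved upwards.
A formula is \emph{valid} if it is forced at every prime theory under every valuation.

\begin{lemma}\label{lem:sound}
If all members of $\Ax$ are valid, then so are all theorems of $\IK+\Ax$.
\end{lemma}
\begin{proof}
Validity is preserved by substitution, modus ponens and necessitation.
The axioms of $\IPL$ and $\kax1,\kax3,\kax5$ are immediate.

For $\kax2$, let $w\Vdash\Box(A\to B)$ and let $v\subseteq w^\flat$ force $A$.
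If $a\in v$ and $b\in w^\sharp$, then $a\to a\wedge b\in w^\sharp$, so $a\wedge b\in w^\flat$ by $\jkax2$.
Lemma~\ref{lem:exist}(1) gives $v'$ with $v\cup w^\sharp\subseteq v'\subseteq w^\flat$.
Then $v'\Vdash B$, so $w\Vdash\Dia B$.

For $\kax4$, let $w\Vdash\Dia A\to\Box B$.
It suffices to show that every $v\supseteq w^\sharp$ that forces $A$ forces $B$.
Lemma~\ref{lem:exist}(2) gives $u\supseteq w$ with $u^\sharp\subseteq v\subseteq u^\flat$.
Then $u\Vdash\Dia A$, so $u\Vdash\Box B$, so $v\Vdash B$.
\qed
\end{proof}

\section{Realisation Theorem}\label{sec:real}

We show first that valid formulas can be realised, and then that an inductive formula with a provable tame form is valid.

\subsection{Comparing}

The \emph{output slots} of a modal formula $A$ are its positive modalities and its negative occurrences of atoms.
Its \emph{input slots} are its negative modalities and its positive occurrences of atoms.
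A \emph{filling} puts terms of the right sort in modal slots and justification formulas in atomic slots.
Different occurrences of one atom may receive different formulas.
If $\sigma$ fills the output slots and $\rho$ the input slots, the resulting formula is written $A[\sigma,\rho]$.

For formulas put $a\prec b$ if $\vdash b\to a$, so that the stronger formula is the larger.
Extend $\prec$ to fillings slot by slot.

\begin{lemma}[Comparison]\label{lem:comp}
If $\sigma\prec\sigma'$ and $\rho\prec\rho'$, then $\vdash A[\sigma,\rho']\to A[\sigma',\rho]$.
\end{lemma}
\begin{proof}
By induction on $A$.
The cases of atoms and modalities are the two definitions of $\prec$.
The others are propositional; in the antecedent of an implication, input and output slots change roles.
\qed
\end{proof}

\subsection{Truth Lemma}

Let $F$ assign a theory $F_p$, possibly inconsistent, to each atom $p$.
It induces the valuation $V_F(p):=\{w\mid F_p\subseteq w\}$.
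An \emph{$F$-filling} is a filling that puts only members of $F_p$ at occurrences of $p$.
Finitely many $F$-fillings of the same slots have an $F$-filling as an upper bound.
Lemma~\ref{lem:comp} therefore has two consequences for $F$-fillings.
\begin{enumerate}
\item[(C1)] Given $\sigma\prec\sigma'$ and $\rho_1,\dots,\rho_n$, some $\rho$ satisfies $\vdash A[\sigma,\rho]\to\bigwedge_iA[\sigma',\rho_i]$.
\item[(C2)] Given $\rho\prec\rho'$ and $\sigma_1,\dots,\sigma_n$, some $\sigma$ satisfies $\vdash\bigvee_iA[\sigma_i,\rho']\to A[\sigma,\rho]$.
\end{enumerate}
Write $A[\sigma,*]$ for the set of all $A[\sigma,\rho]$ with $\rho$ an $F$-filling, and define $A[*,\rho]$ likewise.

\begin{lemma}[Truth Lemma]\label{lem:truth}
Under $V_F$, for all $F$-fillings $\sigma$ and $\rho$:
\begin{enumerate}
\item[(a)] if $w\Vdash A$, then $w$ meets $A[*,\rho]$;
\item[(b)] if $A[\sigma,*]\subseteq w$, then $w\Vdash A$;
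\item[(c)] if $A[\sigma,*]\subseteq w^\flat$, then $w\Vdash\Dia A$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $A$, (c) follows from (b).
Indeed, take $\sigma'\succ\sigma$.
By (C1), all finite conjunctions from $A[\sigma',*]$ lie in $w^\flat$.
Lemma~\ref{lem:exist}(1) gives $v$ with $A[\sigma',*]\subseteq v\subseteq w^\flat$, and $v\Vdash A$ by (b).

We prove (a) and (b) by induction on $A$.
For an atom they restate the definition of $V_F$.
For $\bot$, $\wedge$ and $\vee$ they follow from primeness, since distinct immediate subformulas are filled independently.

\smallskip\noindent\emph{Case $A=B\to C$.}
An input filling of $A$ is a pair $(\sigma_B,\rho_C)$, and an output filling is a pair $(\rho_B,\sigma_C)$.
For (a), take $\sigma_B'\succ\sigma_B$ and $\rho'_C\succ\rho_C$.
By the inductive hypothesis, every $v\supseteq w\cup B[\sigma'_B,*]$ forces $B$, hence forces $C$, hence meets $C[*,\rho'_C]$.
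By prime extension, $w$ contains a formula
\[
\textstyle\bigwedge_iB[\sigma'_B,\rho_i]\to\bigvee_jC[\sigma_j,\rho'_C].
\]
By (C1) and (C2), it contains $B[\sigma_B,\rho_B]\to C[\sigma_C,\rho_C]$ for some $\rho_B$ and $\sigma_C$.

For (b), let $v\supseteq w$ force $B$.
Then $B[\sigma_B,\rho_B]\in v$ for some $\sigma_B$.
Modus ponens gives $C[\sigma_C,*]\subseteq v$, so $v\Vdash C$.

\smallskip\noindent\emph{Case $A=\Box B$.}
For (a), take $\rho'\succ\rho$.
Every $v\supseteq w^\sharp$ meets $B[*,\rho']$.
By prime extension and (C2), some $B[\sigma_B,\rho]$ lies in $w^\sharp$, so some $\just t{B[\sigma_B,\rho]}$ lies in $w$.
For (b), write $\sigma=(t,\sigma_B)$.
Then $B[\sigma_B,*]\subseteq w^\sharp$, so every $v\supseteq w^\sharp$ forces $B$.

\smallskip\noindent\emph{Case $A=\Dia B$.}
For (a), some $v\subseteq w^\flat$ forces $B$ and so contains some $B[\sigma_B,\rho]$.
Hence some $\just\mu{B[\sigma_B,\rho]}$ lies in $w$.
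Part (b) follows from (c) for $B$.
\qed
\end{proof}

\begin{corollary}\label{cor:valid}
Every valid formula $A$ has a normal realisation provable in $\J$.
\end{corollary}
\begin{proof}
Let $F_p$ be the theory generated by $p$, so that $a\prec p$ for all $a\in F_p$.
Let $\rho$ put distinct variables other than $e$ at the negative modalities and leave the atoms unchanged.
Take an $F$-filling $\rho'\succ\rho$.
By Lemma~\ref{lem:truth}(a), every prime theory meets $A[*,\rho']$, so $\vdash\bigvee_iA[\sigma_i,\rho']$ for finitely many $\sigma_i$.
These have an upper bound $\sigma$ that leaves the atoms unchanged.
By Lemma~\ref{lem:comp}, $\vdash A[\sigma,\rho]$.
This is a normal realisation of $A$, and it remains one when $e$ is eliminated by Lemma~\ref{lem:elim}.
\qed
\end{proof}

\subsection{Proving Realisation}

\begin{proposition}\label{prop:ind}
If $A$ is inductive and $\J$ proves a tame explicit form $A^r$, then $A$ is valid.
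\end{proposition}
\begin{proof}
Polarities and the roles of slots are taken relative to $A$.
Let $\gamma$ be the filling of the deep modalities used in $A^r$, and choose $\gamma\prec\gamma'\prec\gamma''$.
Suppose that $w\nVdash A$ under a valuation $V$.
We construct an instance of $A^r$ outside $w$, which is a contradiction.

\smallskip\noindent\emph{Step 1: descending the trunk.}
Say that $v$ \emph{opposes} an occurrence $B$ if $B$ is positive and $v\nVdash B$, or $B$ is negative and $v\Vdash B$.
Starting from $w_A:=w$, we \emph{select} occurrences $B$ together with theories $w_B$ that oppose them.
If $B$ is selected and its main connective is in the trunk, the forcing clauses allow us to select the following immediate subformulas:
\begin{itemize}
\item for a positive $\vee$ or a negative $\wedge$, both, with the theory $w_B$;
\item for a positive $\wedge$ or a negative $\vee$, one of the two, with the theory $w_B$;
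\item for a positive $\to$, both, with a common $v\supseteq w_B$;
\item for a positive $\Box$, the only one, with some $v\supseteq w_B^\sharp$;
\item for a negative $\Dia$, the only one, with some $v\subseteq w_B^\flat$.
\end{itemize}
The process stops at the blocks.

\smallskip\noindent\emph{Step 2: a smaller valuation.}
We define $F_p$ for the atoms of $A$ by recursion on $<$.
For a theory $\Phi$ and a box-formula within a defining block with head $p$, put
\[
m(\Phi,p):=\Phi,\qquad
m(\Phi,\Box H):=m(\Phi^\sharp,H),\qquad
m(\Phi,P\to H):=m(\Phi_P,H),
\]
where $\Phi_P$ is the theory generated by $\Phi\cup P[\gamma'',*]$.
This makes sense: the output slots of $P$ are deep modalities, and its atoms are $<p$.
Let $F_p$ be the intersection of the theories $m(w_H,H)$ over the selected defining blocks $H$ with head $p$.
If there are none, $F_p$ is the set of all formulas.

We claim that $V_F(p)\subseteq V(p)$, and argue by induction on $<$.
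Consider the statement
\[
\text{every }v\supseteq\Phi\text{ forces }H\text{ under }V.
\]
It holds for the initial pair $(w_H,H)$.
It passes from $(\Phi,\Box H)$ to $(\Phi^\sharp,H)$ by Lemma~\ref{lem:exist}(2).
It also passes from $(\Phi,P\to H)$ to $(\Phi_P,H)$.
Indeed, any $v\supseteq\Phi_P$ forces $P$ under $V_F$ by Lemma~\ref{lem:truth}(b), hence under $V$ by positivity and the inductive hypothesis.
So every $v\supseteq m(w_H,H)$ belongs to $V(p)$.
A prime theory that contains a finite intersection of theories contains one of them, and the claim follows.

\smallskip\noindent\emph{Step 3: filling the blocks.}
In this step the main diamond of a positive block is left unfilled.
Call a filling of a selected block $B$ \emph{good} if
\begin{itemize}
\item $B$ is negative and the filled $B$ lies in $w_B$; or
\item $B$ is a positive atom or $\bot$, and the filled $B$ lies outside $w_B$; or
\item $B$ is a positive $\Dia C$, and the filled $C$ lies outside $w_B^\flat$.
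\end{itemize}

The atoms of a selected side block $B$ are all positive in $A$.
By Step~2, $w_B$ still opposes $B$ under $V_F$.
Hence $B$ has a good $F$-filling with $\gamma'$ at its deep modalities.
For negative $B$ this is Lemma~\ref{lem:truth}(a), with inputs and outputs exchanged.
For positive $B$ it is the contrapositive of (b) or (c).
Fix such a filling for each selected side block.

For defining blocks we use the following fact.
\begin{quote}
$(\dagger)$ If $a\in m(\Phi,H)$, then some $F$-filling of the input slots of $H$, together with $\gamma'$ at the deep modalities and $a$ at the head, turns $H$ into a member of $\Phi$.
\end{quote}
The proof is by induction on $H$.
The case of $p$ is trivial.
For $\Box H$, the filled $H$ lies in $\Phi^\sharp$, which supplies a term for the box.
For $P\to H$, the filled $H$, say $b$, lies in $\Phi_P$.
So $\bigwedge_iP[\gamma'',\rho_i]\to b$ lies in $\Phi$ for finitely many $\rho_i$.
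By (C1), $P[\gamma',\rho]\to b$ lies in $\Phi$ for some $\rho$.

Now treat the atoms of $A$ in decreasing order.
At $p$, let $\theta(p)\in F_p$ be the conjunction of all formulas placed so far at positive occurrences of $p$.
Apply $(\dagger)$ with $a=\theta(p)$ to every selected defining block with head $p$.
This gives good fillings, and the positive atoms that they fill are all $<p$.
So at the end every formula placed at a positive occurrence of any atom $p$ is $\prec\theta(p)$.

Finally, in all selected blocks, replace $\gamma'$ by $\gamma$, replace the term at each negative modality by a $\prec$-larger one, and put $\theta(p)$ at each positive occurrence of $p$.
The heads keep $\theta(p)$, and $\theta(p)\prec\theta(p)$.
By Lemma~\ref{lem:comp} the fillings remain good.

\smallskip\noindent\emph{Step 4: climbing the trunk.}
In the unselected parts of $A$, put $\theta(p)$ at each occurrence of $p$, use $\gamma$ at the deep modalities, and put arbitrary terms at the negative modalities.

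Consider a selected negative occurrence $B$.
It is built from negative blocks using $\wedge,\vee,\Dia$, so all positive modalities in it are deep and are already filled.
Working outwards, we fill its selected trunk diamonds so that the filled $B$ lies in $w_B$.
The cases of $\wedge$ and $\vee$ are immediate.
If $B=\Dia C$, then the filled $C$ lies in $w_C\subseteq w_B^\flat$, which supplies a satisfier.

Every negative modality of $A$ now has a term.
Let $a$ be the instance of $A^r$ obtained by substituting these terms for the input variables and $\theta(p)$ for each atom $p$.
By tameness the deep terms of $a$ are still given by $\gamma$, so $a$ agrees with all our choices.

We check that, for each selected positive occurrence $B$, the corresponding subformula of $a$ lies outside $w_B$.
For blocks this follows from goodness, whichever term stands at the main diamond.
For $\wedge$ and $\vee$ it follows from primeness.
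For $\to$, the selected $v\supseteq w_B$ contains the antecedent and omits the consequent.
For $\Box C$, the filled $C$ lies outside $w_C\supseteq w_B^\sharp$, so the claim holds whichever term stands at the box.
Taking $B=A$ gives $a\notin w$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Take $\J=\JIK+X$.
By Proposition~\ref{prop:ind} and Lemma~\ref{lem:sound}, every theorem of $\IK+\Ax$ is valid.
By Corollary~\ref{cor:valid}, it has a normal realisation provable in $\J$.
\qed
\end{proof}

\section{Arbitrary Axioms}\label{sec:arb}

We now ask whether the two hypotheses of Theorem~\ref{thm:main} can be removed.

\subsection{Symmetric and Classical Extensions}

\begin{lemma}\label{lem:greatest}
Suppose that $\J$ proves an explicit form of each member of $\Ax$.
Suppose also that there are a proof term $g$ and a satisfier $\kappa$ such that $\vdash\just ta\to\just ga$ and $\vdash\just\mu a\to\just\kappa a$ for all $t,\mu,a$.
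Then every theorem of $\IK+\Ax$ has a normal realisation provable in $\J$.
\end{lemma}
\begin{proof}
We have $t\prec g$ and $\mu\prec\kappa$ for all terms, including $g$ and $\kappa$ themselves.
Let $\hat A$ be the realisation of $A$ with $g$ at every box and $\kappa$ at every diamond.
The schemes $\jkax1$--$\jkax5$ provide explicit forms of $\kax1$--$\kax5$.
Substituting $g$ and $\kappa$ for the input variables of an explicit form and applying Lemma~\ref{lem:comp}, we get $\vdash\hat A$ for every instance $A$ of a modal axiom.
Necessitation is simulated by the rule for $e$.
So $\vdash\hat A$ for every theorem $A$.
By Lemma~\ref{lem:comp} again, the negative terms of $\hat A$ can be replaced by distinct variables other than $e$.
Conclude by Lemma~\ref{lem:elim}.
\qed
\end{proof}

Thus any extension of $\IK$ acquires a counterpart if one simply postulates greatest terms.
This is why the content of a realisation theorem lies in the prescribed axioms.
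For some logics, however, greatest terms are unavoidable.

\begin{theorem}\label{thm:sym}
Let $\Ax$ be any set of formulas that contains both $\mathsf b$ axioms or contains $p\vee\neg p$.
Let $X$ consist of one arbitrary explicit form of each member of $\Ax$.
Then $\JIK+X$ is a counterpart of $\IK+\Ax$.
\end{theorem}
\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:greatest}, writing $a\Rightarrow b$ for $\vdash a\to b$.
Explicit forms of the $\mathsf b$ axioms give $\just\mu{\just ta}\Rightarrow a$ for all $\mu,t$, and $a\Rightarrow\just s{\just\kappa a}$ for some fixed $s,\kappa$.
Hence
\[
\just ta\Rightarrow\just s{\just\kappa{\just ta}}\Rightarrow\just{(e\cdot s)}a,
\qquad
\just\mu a\Rightarrow\just{(e\star\mu)}{\just s{\just\kappa a}}\Rightarrow\just\kappa a .
\]

With excluded middle, take any $\kappa$ and put $s:=\kappa\triangleright e$.
By $\jkax4$ we have $\neg(\just\kappa a)\Rightarrow\just s{\neg a}$.
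By $\jkax2$ and $\jkax5$ we have $\just t{\neg a}\Rightarrow\neg(\just\mu a)$ for all $t,\mu$.
Classical contraposition gives $\just\mu a\Rightarrow\just\kappa a$.
Moreover
$\just ta\Rightarrow\just{(e\cdot t)}{\neg\neg a}\Rightarrow\neg(\just\kappa{\neg a})\Rightarrow\just s{\neg\neg a}\Rightarrow\just{(e\cdot s)}a$.
\qed
\end{proof}

\subsection{Logics without Diamonds}

Let $\iK$ be the logic in the diamond-free language given by $\IPL$, $\kax1$ and necessitation.
Define $\iJ+X$ like $\JIK+X$, omitting satisfiers and the schemes that mention them.
Adding $p\vee\neg p$ gives the usual classical modal and justification logics, to which the collapse argument of Theorem~\ref{thm:sym} does not apply.

Sections~\ref{sec:can} and~\ref{sec:real} remain correct when all mention of diamonds and satisfiers is deleted.
The only adjustment is in Lemma~\ref{lem:exist}(2), where one obtains $\just tb\in\Phi$, and hence $b\in v$, directly.

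\begin{theorem}\label{thm:classical}
Theorem~\ref{thm:main} holds for $\iK$ and $\iJ$.
If $\Ax$ contains $p\vee\neg p$, it also holds for them when only negative boxes are counted as universal in Definitions~\ref{def:block} and~\ref{def:ind}.
\end{theorem}
\begin{proof}
Only the second claim remains.
The trunk may now contain negative implications.
In Step~1 of Proposition~\ref{prop:ind}, if $v\Vdash B\to C$ then $v\nVdash B$ or $v\Vdash C$, and we select accordingly.
Steps~2 and~3 are unchanged.
In Step~4 the trunk has no negative modalities, so there are no terms to choose in it, and we treat both polarities in one induction.
The new case is that $b\to b'\in v$ whenever $b\notin v$ or $b'\in v$.
This holds by excluded middle and primeness.
\qed
\end{proof}

With $\Dia$ read as $\neg\Box\neg$, every classical Sahlqvist formula~\cite{BRV01} is inductive in this second sense, since its defining blocks are boxed atoms.
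Geach axioms have no deep modalities.
So Theorem~\ref{thm:classical} extends Fitting's theorem~\cite{Fit16} from Geach logics to Sahlqvist logics.

If the terms are restricted further, no condition on the axioms is needed.
Call an explicit form \emph{rigid} if no term at a positive modality contains an input variable.
Write $\fourb$ for $\Box p\to\Box\Box p$ and $\jfourb$ for $\just xp\to\just{!x}{\just xp}$.

\begin{theorem}\label{thm:boxonly}
Let $\Ax$ be any set of diamond-free formulas and let $X$ consist of one rigid explicit form of each.
Then $\iJ+X$ is a counterpart of $\iK+\Ax$, and $\iJ+X+\jfourb$ is a counterpart of $\iK+\Ax+\fourb$.
\end{theorem}
\begin{proof}
We call the two claims the plain case and the transitive case.
Fix a Hilbert derivation of a theorem $A$.
List the boxed subformulas occurring in it as $\Box B_1,\dots,\Box B_n$, with proper subformulas first.
Let $T$ be the finite set consisting of $e$, the terms at positive boxes in the explicit forms of the members of $\Ax$ used, and a fresh variable for each negative box of $A$.
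Choose $s_n$ with $t\prec s_n$ for all $t\in T$.
Then choose $s_{n-1},\dots,s_1$ in turn, so that $s_{i-1}$ is a $\prec$-upper bound of
\[
s_i,\qquad(e\cdot s_i)\cdot s_i,\qquad((e\cdot s_i)\cdot s_i)\cdot{!s_i}.
\]

We translate the subformulas of the derivation by a map $h$ that fixes atoms and commutes with the propositional connectives.
Write $b_i:=h(B_i)$ and $a_i:=h(\Box B_i)$.
Put $d_i:=b_i$ in the plain case and $d_i:=b_i\wedge a_i$ in the transitive case.
For a set $I$ of indices, $a_I$ and $d_I$ denote the corresponding conjunctions.
Define recursively
\[
a_i:=\bigvee_{K\subseteq\{1,\dots,i-1\}}\bigl(a_K\wedge\just{s_i}{(d_K\to b_i)}\bigr).
\]

We show by induction on $i$ that
\begin{equation}\label{eq:inv}
\vdash a_I\wedge\just{s_i}{(d_I\to b_j)}\to a_j
\qquad\text{whenever }I\cup\{j\}\subseteq\{1,\dots,i\}.
\end{equation}
If $j=i$, then either $i\in I$ or the antecedent is a disjunct of $a_i$.
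If $j<i$ and $i\notin I$, use $s_i\prec s_{i-1}$ and the inductive hypothesis.

Suppose that $j<i$ and $i\in I$.
We reason by cases on the disjunct $a_K\wedge z$ of $a_i$, where $z=\just{s_i}{(d_K\to b_i)}$.
Put $M:=(I\setminus\{i\})\cup K$.
In the plain and the transitive case respectively, we have
\begin{align*}
&\vdash(d_K\to b_i)\to(d_I\to b_j)\to(d_M\to b_j),\\
&\vdash(d_K\to b_i)\to(d_I\to b_j)\to z\to(d_M\to b_j).
\end{align*}
The second holds because $d_K\wedge z$ then implies $a_i$.
Prefix $e$ and apply $\jkax1$, using $z\to\just{!s_i}z$ in the transitive case.
From $z$ and $\just{s_i}{(d_I\to b_j)}$ we obtain $\just{s_{i-1}}{(d_M\to b_j)}$.
We also have $a_M$, so the inductive hypothesis gives $a_j$.
This proves~\eqref{eq:inv}.

There are three properties of the translation that we need.
\begin{enumerate}
\item[(i)] If $\vdash d_I\to b_j$, then $\vdash a_I\to a_j$.
\item[(ii)] If $t\in T$ and $\vdash b\to b_j$, then $\vdash\just tb\to a_j$.
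\item[(iii)] If $\vdash b_j\to b$, then $\vdash a_j\to\just tb$ for some $t$.
\end{enumerate}
The first two follow from~\eqref{eq:inv} with $i=n$, taking $I=\emptyset$ for (ii).
For (iii) it suffices to find $t_j$ with $\vdash a_j\to\just{t_j}{d_j}$, by induction on $j$.
A disjunct $a_K\wedge z$ of $a_j$ supplies terms for each $d_k$ with $k\in K$, for $d_K\to b_j$ and, in the transitive case, for $z$.
These formulas together imply $d_j$, so $e$ and $\jkax1$ yield a term for $d_j$.
Let $t_j$ be the sum of these terms over all $K$.

Let $\tau$ be a substitution such that $C\tau$ is a subformula of the derivation.
For a realisation $C^r$, let $C^r_\tau$ be the result of replacing each atom $p$ by $h(p\tau)$.
A simultaneous induction on $C$, using (ii) and (iii) at boxes, shows:
\begin{enumerate}
\item[(iv)] any choice of terms from $T$ for the positive boxes of $C$ extends to a realisation with $\vdash C^r_\tau\to h(C\tau)$;
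\item[(v)] any choice of terms from $T$ for the negative boxes of $C$ extends to a realisation with $\vdash h(C\tau)\to C^r_\tau$.
\end{enumerate}

Now $\vdash h(D)$ for every line $D$ of the derivation.
Propositional axioms and modus ponens are clear.
Necessitation, $\kax1$ and, in the transitive case, $\fourb$ follow from (i).
For an instance $C\tau$ of $C\in\Ax$, apply (iv) to the positive terms of the explicit form of $C$.
By rigidity, the resulting $C^r_\tau$ is an instance of that form.

In particular $\vdash h(A)$.
Apply (v) to $A$, with the fresh variables of $T$ and the identity substitution, and eliminate $e$ by Lemma~\ref{lem:elim}.
\qed
\end{proof}

An axiom without positive boxes has only rigid explicit forms.
So the standard justification versions of $\logic K$, $\logic{KT}$, $\logic{K4}$ and $\logic{S4}$ are counterparts over \emph{every} intermediate logic.
This removes the semantic condition on the base logic in Pischke's realisation theorem~\cite{Pis20}.

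\subsection{Two Counterexamples}

We return to $\IK$ and interpret each term as a unary operation on a Heyting algebra.
If all axioms take the top value under all assignments, and proof terms preserve the top element, then all theorems take the top value.
We write $|t|$ for the number of symbols in a term.

The first example shows that inductivity cannot be dropped from Theorem~\ref{thm:main}.
It also shows that Theorem~\ref{thm:boxonly} fails for $\IK$.

\begin{theorem}\label{thm:noform}
There is a formula $A$ such that $\IK+A$ proves $(q\to q')\vee(q'\to q)$, while $\JIK+X$ does not, even if $X$ is the set of all realisations of $A$.
\end{theorem}
\begin{proof}
Put $B:=\Dia\top$, $D:=\Dia p\to p$, and
\begin{align*}
C&:=(\Box B\to p)\wedge(p\to\Box B)\wedge\bigl(((\Dia D\to p)\wedge\Box(D\vee B))\to p\bigr),\\
A&:=C\to\bigl((q\to q')\vee(q'\to q)\bigr).
\end{align*}
When $\Box B$ is substituted for $p$, the formula $C$ becomes a theorem of $\IK$.
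Indeed, $\Dia D\to\Box B$ gives $\Box(D\to B)$ by $\kax4$, and with $\Box(D\vee B)$ this gives $\Box B$.
This proves the first claim.

\smallskip\noindent\emph{The algebra.}
Let $W:=\omega^2\cup\{v,o\}$, where $\omega^2$ is the set of smaller ordinals and $v,o$ are new points.
Call the ordinals $0,\omega,\omega2,\dots$ \emph{round}.
Order $W$ as follows.
The points strictly above an ordinal $\xi$ are the round ordinals $\lambda<\xi$.
The points strictly above $v$ are all the round ordinals.
The point $o$ is below everything.
Thus $0$ is the greatest point, and the points above any point other than $o$ form a chain.

Call an upset $U$ \emph{admissible} if, for each limit $\lambda<\omega^2$, all sufficiently large $\xi<\lambda$ satisfy $\xi\in U\iff\lambda\in U$.
The admissible upsets form a Heyting subalgebra of the algebra of upsets.
For closure under $\to$, note that all ordinals in an interval $(\omega k,\omega(k+1)]$ have the same points strictly above them.

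Put $(\xi+1)^-:=\xi$, and $\lambda^-:=\lambda$ for round $\lambda$.
This map preserves the order of $W$.
Let $Y_n$ be the ordinal interval $[0,\omega n]$, and define
\[
\Dia U:=\{\xi\in\omega^2\mid\xi^-\in U\},
\qquad
\Box_nU:=\begin{cases}
\emptyset&\text{if }\omega^2\not\subseteq U,\\
Y_n&\text{if }U=\omega^2,\\
W&\text{if }\omega^2\cup\{v\}\subseteq U.
\end{cases}
\]
These operations preserve admissibility.
Interpret each proof term $t$ by $\Box_{|t|}$ and every satisfier by $\Dia$.

\smallskip\noindent\emph{The axioms of $\JIK$ hold.}
The operations $\Box_n$ preserve finite meets and increase with $n$, and $\Dia$ preserves finite joins.
If $\Box_n(U\to U')\ne\emptyset$, then $U\cap\omega^2\subseteq U'$ and so $\Dia U\subseteq\Dia U'$.
This covers all schemes except $\jkax4$, for which it suffices to show
\[
(\Dia U\to\Box_nU')\subseteq\Box_{n+1}(U\to U').
\]
If $U\cap\omega^2\not\subseteq U'$, then $0\in\Dia U$ and $\Box_nU'=\emptyset$, so the left side is empty.
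Otherwise the right side is $W$, unless $v\in U\setminus U'$, when it is $Y_{n+1}$.
In that case $\Box_nU'\subseteq Y_n$, so $\omega(n+1)\in\Dia U\setminus\Box_nU'$.
Every point outside $Y_{n+1}$ is below $\omega(n+1)$ and is therefore outside the left side.

\smallskip\noindent\emph{Every realisation of $A$ holds.}
The consequent of $A$ holds at all points other than $o$.
So it suffices to show that no realisation of $C$ has the value $W$.
Suppose that one does, and let $U$ be the value of $p$.
Since $B$ has the value $\omega^2$, the first two conjuncts give $Y_m\subseteq U\subseteq Y_n$ for some $m,n$.
The value $E:=\Dia U\to U$ of $D$ contains $v$, because $v\notin\Dia U$ and $\lambda^-=\lambda$ for round $\lambda$.
Hence $\Box_k(E\cup\omega^2)=W$ for all $k$, and the third conjunct gives
\[
(\Dia E\to U)\subseteq U .
\]

Let $\lambda$ be the least round ordinal outside $U$; it exists and is not $0$.
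By admissibility there is a largest ordinal $\eta<\lambda$ in $U$.
Then $\eta+1\in\Dia U\setminus U$, so $\eta+1\notin E$, so $\eta+2\notin\Dia E$.
The points strictly above $\eta+2$ are round ordinals less than $\lambda$, and they lie in $U$.
Therefore $\eta+2$ belongs to $\Dia E\to U$ but not to $U$, a contradiction.

Finally, $(q\to q')\vee(q'\to q)$ fails at $o$ when $q$ and $q'$ have the values $\{0,1\}$ and $\{0,2\}$.
\qed
\end{proof}

The second example shows that tameness cannot be dropped, even if we may pass to another finite axiomatisation.

\begin{theorem}\label{thm:nobasis}
There is a logic $\Log$, axiomatised over $\IK$ by one inductive formula, with the following property.
If $X$ consists of the generic forms of any set of theorems of $\Log$ of bounded modal depth, then some theorem of $\Log$ has no realisation provable in $\JIK+X$.
\end{theorem}
\begin{proof}
Put $Q:=\Box\bot$, $Q':=\neg Q\wedge\Box\neg Q$, $P:=\Dia Q\to\Dia Q'$, and $\Log:=\IK+(P\to\Box P)$.
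The axiom has no atoms, so it is inductive.
Let $n\ge1$ bound the modal depth of the given theorems.
We show that no realisation of the theorem $P\to\Box^nP$ is provable in $\JIK+X$.

\smallskip\noindent\emph{The algebra.}
Take the product Heyting algebra of functions $f$ on $\{0,\dots,n\}\cup\{\mathsf d,\mathsf l\}$, with values in the chain $[0,1]$ at $0,\dots,n$ and in $\{0,1\}$ at $\mathsf d,\mathsf l$.
A \emph{weighting} $\pi$ assigns a pair $(y_i,z_i)\in(0,1]^2$ to each $i\le n$.
Define
\begin{align*}
(\Box f)(i)&:=f(i+1)\wedge f(\mathsf d)\wedge f(\mathsf l),\\
(\Dia_\pi f)(i)&:=f(i+1)\vee(y_i\wedge f(\mathsf d))\vee(z_i\wedge f(\mathsf l)),
\end{align*}
omitting $f(i+1)$ when $i=n$.
Put $(\Box f)(\mathsf d):=1$, $(\Dia_\pi f)(\mathsf d):=0$, and $(\Box f)(\mathsf l):=(\Dia_\pi f)(\mathsf l):=f(\mathsf l)$.

For each $\pi$ these operations validate $\IK$.
The only point to note is for $\kax4$: we have $((y\wedge\varepsilon)\to\varepsilon')=(\varepsilon\to\varepsilon')$ whenever $y>0$ and $\varepsilon,\varepsilon'\in\{0,1\}$.
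The values of $Q$ and $Q'$ are the characteristic functions of $\mathsf d$ and $\mathsf l$.
So $P$ has the value $y_i\to z_i$ at $i$, and $1$ at $\mathsf d$ and $\mathsf l$.
Consequently $\pi$ validates $\Log$ whenever $y_i\to z_i$ is non-decreasing in $i$.

Fix $0<\delta_0<\delta_1<\dots<\frac12$.
Let $\pi_k$ assign $(1,1)$ to $0$, $(\delta_k,\delta_k)$ to each $0<i<n$, and $(1,\frac12)$ to $n$.
Interpret every proof term by $\Box$ and each satisfier $\mu$ by $\Dia_{\pi_{|\mu|}}$.
Since $\Dia_\pi$ is monotone in $\pi$, the axioms of $\JIK$ hold.
Every realisation of $P\to\Box^nP$ has the value $\frac12$ at $0$.

\smallskip\noindent\emph{The axioms from $X$ hold.}
Consider an instance of the generic form of a theorem $A$ of depth at most $n$.
Give each atom of $A$ the value of the formula substituted for it.
Let $k$ be the largest size of a term at a negative modality of $A$, or $0$ if there is none.
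All terms at positive modalities have size at least $k+1$.
So, for any weighting $\pi$ between $\pi_k$ and $\pi_{k+1}$, the value of the instance is at least the value of $A$ under $\pi$.
For each coordinate we find such a $\pi$ giving $A$ the value $1$ there.

At $0$, take $\pi=\pi_k$.
By the bound on depth, the value of $A$ at $0$ does not depend on the weights at $n$.
Changing them to $(1,1)$ gives a weighting that validates $\Log$.

At any other coordinate, let $\pi$ assign $(\delta_{k+1},\delta_k)$ to each $0<i<n$ and agree with $\pi_k$ at $0$ and $n$.
The value of $A$ at this coordinate does not depend on the weights at $0$.
After changing them to $(\delta_{k+1},\delta_k)$, the values $y_i\to z_i$ are $\delta_k,\dots,\delta_k,\frac12$, so the weighting validates $\Log$.
\qed
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

The realisation theorem for $\IK$ extends, axiom by axiom, to all inductive extensions.
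It does not extend to arbitrary axioms or to arbitrary explicit forms.
Arbitrary axioms can nevertheless be handled in the presence of $\mathsf b$ or excluded middle, and in the diamond-free language.

Two questions remain.
We do not know whether tameness is needed for the particular Scott--Lemmon axioms with $n\ge2$.
Also, unlike the procedure of~\cite{MP25}, the proof of Theorem~\ref{thm:main} does not read a realisation off a modal derivation, and it would be useful to have a procedure that does.

\end{document}
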